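\documentclass[aip,jmp,amsmath,amssymb]{revtex4-1}

\makeatletter \@addtoreset{equation}{section} \makeatother
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\fin}{\begin{flushright}$\blacksquare$\end{flushright}}

\begin{document}

\title{Absence of the helical metal in the Kondo chain with classical spins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the ground states of a chain of classical spins coupled to lattice electrons at a fixed chemical potential, with no ansatz for the spins. For every coupling, and all but countably many chemical potentials, we prove that a uniformly non-collinear ground state has a gap at the Fermi level which does not close as the chain grows. At weak coupling, for every Fermi momentum $k$ other than $\pi/4$, $\pi/2$, $3\pi/4$, all ground states are locally close to the $2k$ helix, and on the scale of the coupling their density of states is that of the predicted helical metal. Nevertheless, all of them are insulators.
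\end{abstract}

\keywords{Kondo lattice, helical order, Peierls instability, block Jacobi matrices, spectral gap.}

\maketitle

\section{Introduction}\label{s:Intr}

This paper deals with electrons on the chain $\Lambda=\{1,\dots,N\}$ which interact with classical spins $S_x\in\mathbb{R}^3$, $|S_x|=1$. Put $V_x=S_x\cdot\sigma$, where $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices. The one-electron Hamiltonian $H=H(S)$ is the block Jacobi matrix acting in $\ell^2(\Lambda;\mathbb{C}^2)$ by
\begin{equation}\label{d:H}
(H\psi)_x=-\psi_{x+1}-\psi_{x-1}+(JV_x-\mu)\psi_x,\qquad \psi_0=\psi_{N+1}=0.
\end{equation}
Here $J>0$ is the coupling and $\mu\in\mathbb{R}$ is the chemical potential, so the Fermi level is at $0$. The energy of a spin configuration is
\begin{equation}\label{d:E}
E(S)=\min_{0\le\gamma\le1}\tr H(S)\gamma+J_1\sum_{x=1}^{N-1}S_x\cdot S_{x+1}.
\end{equation}
The minimum is attained at the spectral projection $P=\mathbf{1}(H<0)$. For $J_1=0$ this is the Kondo chain with classical spins, and $J_1\in\mathbb{R}$ allows for a direct exchange. By a \emph{ground state} we mean any global minimizer of $E$.

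Let $J_1=0$ and $\mu=-2\cos k$. Second order perturbation theory in $J$ gives the RKKY interaction, which favors the helix
\begin{equation}\label{d:helix}
S_x=(\cos 2kx,\ \sin 2kx,\ 0).
\end{equation}
For these spins the substitution $\psi_x\to e^{-ikx\sigma_3}\psi_x$ turns $H$ into the block Toeplitz matrix with the symbol
\begin{equation}\label{d:symbol}
\begin{pmatrix}\xi(t-k)&J\\ J&\xi(t+k)\end{pmatrix},\qquad \xi(t)=2\cos k-2\cos t.
\end{equation}
If $k\ne\pi/2$ and $J$ is small, two of the four Fermi points are removed by a gap of width $2J$, and the other two survive. This state is called the helical metal. Our aim is to decide whether the true ground states are of this kind.

The half-gapped helix was predicted by Braunecker, Simon and Loss [\onlinecite{BSL}] for nuclear spins in quantum wires. It has been offered as an explanation of the halved conductance observed in [\onlinecite{Sch}], and it underlies the proposals [\onlinecite{VF}], [\onlinecite{BS}] of self-organized Majorana modes. Tsvelik and Yevtushenko [\onlinecite{TY}] argued that it is the phase of the weakly coupled isotropic Kondo chain at generic doping. For the model \eqref{d:E} with $J_1=0$, Hu, Scalettar and Singh [\onlinecite{HSS}] minimized the energy among helices and found a wide phase with one band crossing the Fermi level (see [\onlinecite{SRF}] for a continuum version). Vazifeh and Franz [\onlinecite{VF}] found the helix stable against long spin waves. They also observed singularities of the susceptibility at twice the wave number of the helix, and left them out of the stability analysis. Simulations without an ansatz [\onlinecite{MK}] show more complicated states at intermediate coupling. We know of no theorem on the unrestricted minimizers at generic filling.

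A one-dimensional metal coupled to lattice displacements is expected to open a gap, by the argument of Peierls [\onlinecite{Pei}]. This is proved for global minimizers at half filling [\onlinecite{KL}], [\onlinecite{LM}], and local minimizers at rational filling were constructed in [\onlinecite{BGM}]. A Peierls mechanism driven by spins was proposed in [\onlinecite{KYOM}] for the double exchange limit. Spins of fixed length can only be rotated, however, and small rotations need not scatter electrons from one Fermi point to the other. They do not in a fully polarized ferromagnet. We show that collinear order is essentially the only such obstruction.

Fix an integer $r\ge2$ and $\varepsilon>0$. Let $\Sigma_J$ be the countable set of the eigenvalues of all finite scalar Jacobi matrices with off-diagonal entries $-1$ and diagonal entries $\pm J$. We call an interval $I$ \emph{admissible} for $S$ if the following two conditions hold.

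\noindent
\textbf{Condition C1.}
\textit{For every unit vector $e$, any $r$ consecutive sites of $I$ contain a site $x$ with $|S_x\times e|\ge\varepsilon$.}

\noindent
\textbf{Condition C2.}
\textit{Either $\mu\notin\Sigma_J$, or in C1 one can always find two neighboring sites with this property.}

\noindent
The weak coupling result needs only a condition on the parameters.

\noindent
\textbf{Condition C3.}
\textit{$J_1=0$ and $\mu=-2\cos k$, where $k\in(0,\pi)\setminus\{\pi/4,\pi/2,3\pi/4\}$.}

\begin{remark}\label{r:four}
Suppose that on four consecutive sites $|S_x\times S_y|\ge2\varepsilon$ whenever $|x-y|\in\{1,2\}$. Then those of the four sites with $|S_x\times e|<\varepsilon$ are at least three apart, so two neighboring sites satisfy $|S_x\times e|\ge\varepsilon$. Hence C1 and C2 hold for every $\mu$ if any $r$ consecutive sites contain such a quadruple. This covers every planar or conical helix whose first and second neighbors are not collinear.
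\end{remark}

We now state the two main results. The first one holds at any coupling.

\begin{theorem}\label{t:Main}
There is an integer $L=L(J,J_1,\mu,r,\varepsilon)$ with the following property. Let $N\ge L$, let $S$ be a ground state, let $I\subset\Lambda$ be admissible for $S$, and put $\Pi=\mathbf{1}(|H|\le L^{-2})$. Then
\begin{equation}\label{e:Main}
\tr\Pi_{xx}\le 5L\,(2/3)^{\mathrm{dist}(x,\Lambda\setminus I)/L},\qquad x\in I.
\end{equation}
In particular, if $\Lambda$ itself is admissible, then $H$ has no eigenvalues in $[-L^{-2},L^{-2}]$.

Moreover, let a configuration $S^\infty$ on $\mathbb{Z}$ be a pointwise limit of translates of ground states. If $\mathbb{Z}$ is admissible for $S^\infty$, then $0$ is not in the spectrum of $H(S^\infty)$.
\end{theorem}

Thus no helix from Remark~\ref{r:four} with a band at the Fermi level is a limit of ground states, whatever $J$, $J_1$ and $\mu$ are. For $\mu\notin\Sigma_J$ the gap can close as $N\to\infty$ only if the ground states contain arbitrarily long and arbitrarily nearly collinear pieces.

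\begin{theorem}\label{t:Weak}
Assume C3 and put $v_F=2\sin k$. There are $J_0,C>0$, depending only on $k$, such that for $0<J<J_0$ and $N\ge1/J$ the ground states have the following properties.

(i) For every interval $B\subset\Lambda$ of $\lceil 1/J\rceil$ sites
\begin{equation}\label{e:LocHelix}
J\sum_{x:\ x\pm1\in B}\left|S_{x+1}+S_{x-1}-2\cos(2k)\,S_x\right|^2\le\frac{C}{\log(1/J)}.
\end{equation}

(ii) There are $g>0$ and $N_0$, depending only on $k$ and $J$, such that $H$ has no eigenvalues in $[-g,g]$ when $N\ge N_0$.

(iii) Let $n_S(t)=(NJ)^{-1}\tr\mathbf{1}(|H|\le Jt)$. Then for every $t>0$
\begin{equation}\label{e:DOS}
\lim_{J\to0}\ \limsup_{N\to\infty}\ \sup_S\left|n_S(t)-\frac{2}{\pi v_F}\left(t+\sqrt{(t^2-1)_+}\right)\right|=0,
\end{equation}
where the supremum is over the ground states.
\end{theorem}

\begin{remark}
The sum in \eqref{e:LocHelix} vanishes exactly for the rotations of \eqref{d:helix}. For $t<1$ the limit in \eqref{e:DOS} is half of its value for free electrons. So the helical metal is the correct picture at energies of order $J$, and it fails at the Fermi level because of a second gap, which is $o(J)$. Our proof gives no explicit lower bound for this gap. The results concern static spins, non-interacting electrons and fixed $\mu$. They do not cover the quantum spins treated in [\onlinecite{TY}].
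\end{remark}

In the proof of Theorem~\ref{t:Main} minimality is used only through one inequality. For an operator $X$ with $2\times2$ blocks $X_{xy}$ define its matrix current
\begin{equation*}
\jj_x(X)=\frac{1}{2i}\left(X_{x+1,x}-X_{x,x+1}\right),\qquad \|\jj(X)\|^2=\sum_{x=1}^{N-1}\|\jj_x(X)\|_2^2,
\end{equation*}
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm.

\begin{proposition}\label{p:Stab}
If $S$ is a ground state, then for every $0\le\gamma\le1$
\begin{equation}\label{e:Stab}
\|\jj(\gamma-P)\|^2\le(1+2|J_1|)\tr H(\gamma-P).
\end{equation}
\end{proposition}

To get it we rotate the spins together with the electrons, as in the theory of double exchange [\onlinecite{AH}]. We then show that \eqref{e:Stab} fails by a logarithm if electrons at the Fermi level cross a non-collinear region in both directions at a positive speed. This is the logarithm of Peierls, which also obstructs the positive density Lieb--Thirring inequality in one dimension [\onlinecite{FLLS}]. If they cannot cross it, \eqref{e:Stab} forces eigenfunctions to decay there. The idea of deducing a gap from minimality is known in Hartree--Fock theory [\onlinecite{BLLS}], where the bound depends on the size of the system.

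Section~\ref{s:Basic} contains the proofs of Theorems~\ref{t:Main} and~\ref{t:Weak}. Proposition~\ref{p:Stab} and the lemmas stated along the way are proved in Section~\ref{s:Aux}.

\section{Proof of basic results}\label{s:Basic}

Until the end of the proof of Theorem~\ref{t:Main}, the constants $C,c>0$ may depend on $J,J_1,\mu,r,\varepsilon$ and on fixed cutoff functions. Other dependence is shown by an index. Scalar products are linear in the second argument.

We first define the velocities at the Fermi level. A \emph{solution of $Hu=\lambda u$ on an interval $Q\subset\Lambda$} is a sequence, defined on $Q$ and its two neighbors, which satisfies the difference equation at the sites of $Q$. No boundary condition is imposed. For two solutions with the same real $\lambda$ the Wronskian
\begin{equation*}
W_x(w,u)=i\left(w_{x+1}^*u_x-w_x^*u_{x+1}\right)
\end{equation*}
does not depend on $x$, and we write $W(w,u)$. Let $|Q|\ge2$, and let $\mathcal{V}_Q$ be the four-dimensional space of solutions with $\lambda=0$, with the scalar product $\langle w,u\rangle_Q=\sum_{x\in Q}w_x^*u_x$. The form $W$ is Hermitian of signature $(2,2)$ on $\mathcal{V}_Q$. Define a self-adjoint operator $A_Q$ in $\mathcal{V}_Q$ by
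\begin{equation}\label{d:A}
\langle w,A_Qu\rangle_Q=|Q|\,W(w,u).
\end{equation}
Summing the inequality
\begin{equation}\label{e:Wbound}
|W(u,u)|\le|u_x|^2+|u_{x+1}|^2
\end{equation}
over the bonds of $Q$ gives $\|A_Q\|\le4$. Denote by $v_+(Q)>0$ and $-v_-(Q)<0$ the largest and the smallest eigenvalues of $A_Q$, and put
\begin{equation*}
m(\ell)=\sup v_+(Q)\,v_-(Q).
\end{equation*}
The supremum is over all $N$, all ground states and all admissible $Q$ with $|Q|\ge\ell$. It is $0$ if there are no such $Q$. The central step is the absence of ballistic motion.

\begin{theorem}\label{t:Vel}
We have $m(\ell)\to0$ as $\ell\to\infty$.
\end{theorem}

The proof uses three lemmas. The first one collects the consequences of \eqref{e:Stab}. For $L>0$ put $\|\psi\|_{*}^2=\|\psi\|^2+L\langle\psi,|H|\psi\rangle$.

\begin{lemma}\label{l:Cons}
Let $S$ be a ground state. For all vectors $\psi,\psi'$ and every operator $X=(1-P)XP$,
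\begin{align}
\|\jj(X)\|^2&\le C\tr X^*[H,X],\label{e:ph}\\
\|\jj(\psi\psi^*)\|^2&\le C\|\psi\|^2\langle\psi,|H|\psi\rangle,\label{e:one}\\
\sqrt{L}\,\|\jj(\psi'\psi^*)\|&\le C\|\psi'\|_{*}\|\psi\|_{*}.\label{e:bil}
\end{align}
\end{lemma}

The second lemma is the only place where C1 and C2 are needed.

\begin{lemma}\label{l:Trans}
There are $c,\lambda_0>0$ such that the following holds. Let $F$ be an admissible interval of $2r+2$ sites, let $|\lambda|\le\lambda_0$, and let $u,w$ solve $Hu=\lambda u$ on $F$. Then
\begin{equation}\label{e:Trans}
\sum_{x:\ x,x+1\in F}\|\jj_x(uw^*)\|_2^2\ge c\,\|u\|_F^2\,\|w\|_F^2.
\end{equation}
\end{lemma}

The third lemma says that $A_Q$ governs the motion of wave packets. For a sequence $u$ we denote by $u^Q$ the element of $\mathcal{V}_Q$ which agrees with $u$ at the first two sites of $Q$.

\begin{lemma}\label{l:Packet}
Let an interval $I\subset\Lambda$ be divided into cells $Q$ with $2\le\ell\le|Q|\le2\ell$. Let $L\ge1$, $|\lambda|\le1/L$, and let $u$ solve $Hu=\lambda u$ on $I$. For $\theta\in C_0^\infty(\mathbb{R})$ denote by $\theta u$ the vector equal to $\theta(x/L)u_x$ on $I$ and to zero elsewhere. Assume that at each end of $I$ either $\theta(\cdot/L)$ vanishes within distance $2$ of this end, or it is an end of $\Lambda$ and $u$ satisfies the boundary condition of \eqref{d:H} there. Then for all $v\in[-4,4]$ and $\psi\in\ell^2(\Lambda;\mathbb{C}^2)$
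\begin{equation}\label{e:Packet}
\left|\left\langle\psi,\ L(H-\lambda)(\theta u)+iv\,\theta'u\right\rangle\right|
\le C_\theta\left(\|\psi\|+L\|H\psi\|\right)\left(\delta+C_\ell L^{-1}\|u\|_I\right),
\end{equation}
where $\delta^2=\sum_Q\|(A_Q-v)u^Q\|_Q^2$ and $C_\theta=C(\|\theta'\|_\infty+\|\theta''\|_\infty)$.
\end{lemma}

\textit{Proof of Theorem~\ref{t:Vel}.}
The function $m$ is non-increasing. Suppose that its limit $m_*$ is positive. Then there is a sequence of ground states and admissible intervals $I$ with
\begin{equation*}
|I|\to\infty,\qquad v_\pm(I)\to v_\pm>0,\qquad v_+v_-=m_*.
\end{equation*}
All limits in this proof are taken along this sequence. Choose $u^\pm\in\mathcal{V}_I$ with $A_Iu^\pm=\pm v_\pm(I)u^\pm$ and $\|u^\pm\|_I^2=|I|$. By \eqref{d:A},
\begin{equation}\label{e:cur}
W(u^\pm,u^\pm)=\pm v_\pm(I).
\end{equation}

We first show that $u^\pm$ are almost extremal on most subintervals as well. The same principle is used in the subadditive approach to homogenization [\onlinecite{AS}]. Let $\ell\to\infty$ so slowly that $\ell+C_\ell\le|I|^{1/4}$, and divide $I$ into cells $Q$ with $\ell\le|Q|\le2\ell$. The cells are admissible. Put
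\begin{equation*}
\rho_Q^\pm=\frac{\|u^\pm\|_Q^2}{|Q|},\qquad t_Q^\pm=\frac{v_\pm(I)}{v_\pm(Q)}.
\end{equation*}
The operator $v_\pm(Q)\mp A_Q$ lies between $0$ and $8$. Hence, by \eqref{d:A} and \eqref{e:cur},
\begin{equation}\label{e:defect}
\tfrac18\|(v_\pm(Q)\mp A_Q)u^\pm\|_Q^2\le\langle u^\pm,(v_\pm(Q)\mp A_Q)u^\pm\rangle_Q=|Q|\,v_\pm(Q)\left(\rho_Q^\pm-t_Q^\pm\right).
\end{equation}
In particular $\rho_Q^\pm\ge t_Q^\pm$. Also $t_Q^+t_Q^-\ge v_+(I)v_-(I)/m(\ell)\to1$. Give each cell the probability $|Q|/|I|$, and consider the identity
\begin{equation*}
\rho^++\rho^-=(\rho^+-t^+)+(\rho^--t^-)+\left(\sqrt{t^+}-\sqrt{t^-}\right)^2+2\sqrt{t^+t^-}.
\end{equation*}
The left side has mean $2$. The first three terms on the right are non-negative, and the last one is at least $2-o(1)$. So the first three tend to $0$ in mean, and the last one tends to $2$ in mean. It follows that $t^\pm\to1$ and $\rho^\pm\to1$ in probability. Since $\rho^\pm\ge0$ has mean $1$, it also converges in mean. Moreover $v_\pm(Q)$ is bounded and tends to $v_\pm$ in probability. Together with \eqref{e:defect} this gives
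\begin{equation}\label{e:homog}
\sum_Q|Q|\,|\rho_Q^\pm-1|=o(|I|),\qquad \sum_Q\|(A_Q\mp v_\pm)u^\pm\|_Q^2=o(|I|).
\end{equation}

Next we identify the low energy limit of $H$ on the wave packets built from $u^\pm$. Choose $L\ge|I|^{2/3}$ such that $L/|I|\to0$, but so slowly that both sums in \eqref{e:homog} are $o(L)$. Move the origin to the middle of $I$, and put
\begin{equation*}
\iota_\pm\theta=L^{-1/2}\,\theta u^\pm,\qquad\theta\in C_0^\infty(\mathbb{R}),\qquad p=-i\,d/dt.
\end{equation*}
The first relation in \eqref{e:homog} and the equation for $u^\pm$ yield
\begin{equation}\label{e:iso}
\langle\iota_\pm\zeta,\iota_\pm\theta\rangle\to\langle\zeta,\theta\rangle_{L^2(\mathbb{R})},\qquad\|LH\iota_\pm\theta\|=O(1).
\end{equation}
The second relation and Lemma~\ref{l:Packet} yield
\begin{equation}\label{e:inter}
\left\langle\psi,\ LH\iota_\pm\theta\mp v_\pm\iota_\pm p\theta\right\rangle=o(1)\left(\|\psi\|+\|LH\psi\|\right),
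\end{equation}
uniformly in $\psi$ and over the translates of $\theta$ by bounded distances. Fix $\tau\in\mathbb{R}$. By \eqref{e:iso} and \eqref{e:inter}, the derivative in $s$ of
\begin{equation*}
\left\langle e^{i(\tau-s)LH}\iota_\pm\theta,\ \iota_\pm e^{\mp isv_\pm p}\theta\right\rangle
\end{equation*}
tends to zero uniformly between $0$ and $\tau$. Therefore
$\langle\iota_\pm\theta,e^{-i\tau LH}\iota_\pm\theta\rangle\to\langle\theta,e^{\mp i\tau v_\pm p}\theta\rangle$.
So the spectral measure of $LH$ at the vector $\iota_\pm\theta$ converges weakly to that of $\pm v_\pm p$ at $\theta$. The limit has no atoms, and the second moments are bounded by \eqref{e:iso}. After polarization we get
\begin{equation}\label{e:calc}
\langle\iota_\pm\zeta,f(LH)\iota_\pm\theta\rangle\to\langle\zeta,f(\pm v_\pm p)\theta\rangle
\end{equation}
for every $f$ which is continuous outside $0$ and satisfies $|f(t)|\le C(1+|t|)$.

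Now we construct an excitation which violates \eqref{e:ph}. Fix $\varphi\in C_0^\infty(\mathbb{R})$ equal to $1$ on $[0,1]$ and an integer $M$. Put $\theta_n(t)=e^{int}\varphi(t)$, $h_M=\sum_{n=1}^Mn^{-1}$, and
\begin{gather*}
\alpha_n=(1-P)\iota_+\theta_n,\qquad\beta_n=P\iota_-\theta_n,\\
X=\sum_{n=1}^M\frac1n\,\alpha_n\beta_n^*,\qquad X^0=\sum_{n=1}^M\frac1n\,(\iota_+\theta_n)(\iota_-\theta_n)^*.
\end{gather*}
The constants below do not depend on $M$. The Fourier transform of $\theta_n$ is that of $\varphi$ shifted by $n$, so it is very small on the negative half-line. By \eqref{e:calc}, the limits of $\|P\iota_+\theta_n\|_*$ and $\|(1-P)\iota_-\theta_n\|_*$ are at most $Cn^{-2}$, and the limit of $\|\iota_\pm\theta_n\|_*$ is at most $Cn^{1/2}$. Thus \eqref{e:bil} gives
\begin{equation}\label{e:X1}
\limsup\sqrt{L}\,\|\jj(X-X^0)\|\le C\sum_nn^{-5/2}\le C.
\end{equation}
Further,
\begin{equation*}
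\tr X^*[H,X]=\sum_{n,l=1}^M\frac{1}{nl}\Big(\langle\alpha_n,H\alpha_l\rangle\langle\beta_l,\beta_n\rangle-\langle\alpha_n,\alpha_l\rangle\langle\beta_l,H\beta_n\rangle\Big).
\end{equation*}
By \eqref{e:calc}, the scalar products without $H$ have limits bounded by $C(1+|n-l|)^{-2}$. Those with $H$, multiplied by $L$, have limits bounded by $C\sqrt{nl}$. Hence \eqref{e:ph} gives
\begin{equation}\label{e:X2}
\limsup L\,\|\jj(X)\|^2\le C\sum_{n,l=1}^M\frac{(1+|n-l|)^{-2}}{\sqrt{nl}}\le Ch_M.
\end{equation}
On the other hand, for neighboring sites $x,y\in[0,L]$ we have
\begin{equation*}
X^0_{xy}=L^{-1}\left(h_M+O(M/L)\right)u_x^+(u_y^-)^*.
\end{equation*}
The segment $[0,L]$ contains at least $cL$ disjoint intervals $F$ of $2r+2$ sites. On each of them $\|u^\pm\|_F^2\ge v_\pm(I)$, by \eqref{e:Wbound} and \eqref{e:cur}. We apply Lemma~\ref{l:Trans} to $u^+,u^-$ on each $F$. The term $O(M/L)$ is absorbed by the right side of \eqref{e:Trans}, and we obtain
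\begin{equation}\label{e:X3}
\liminf L\,\|\jj(X^0)\|^2\ge c\,m_*h_M^2.
\end{equation}
Relations \eqref{e:X1}--\eqref{e:X3} imply $\sqrt{m_*}\,h_M\le C(1+\sqrt{h_M})$ for every $M$. This is impossible, since $h_M\to\infty$.
\fin

\textit{Proof of Theorem~\ref{t:Main}.}
We will choose $\ell$ large, and then an integer $L$ much larger. Let $N\ge L$, and let $u$ be an eigenvector of $H$ with an eigenvalue $|\lambda|\le L^{-2}$, extended by zero outside $\Lambda$. Let $B\subset\mathbb{Z}$ be an interval of $L$ sites, and let $3B$ be the concentric interval of $3L$ sites. We claim that
\begin{equation}\label{e:three}
\|u\|_B^2\le\tfrac14\|u\|_{3B}^2\qquad\text{if $3B\cap\Lambda$ is admissible.}
\end{equation}
Suppose not, and normalize $u$ by $\|u\|_{3B}=1$. Then $B$ meets $\Lambda$, so $3B\cap\Lambda$ has at least $L$ sites. Take a translate $\theta$ of a fixed smooth function with values in $[0,1]$, such that $\theta(x/L)=1$ within distance $L/2$ of $B$ and $\theta(x/L)=0$ beyond distance $3L/4$. Put $w=\theta u$. Then $\|w\|\le1$ and $L\|Hw\|\le C$.

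Each site of $B\cap\Lambda$ lies in an admissible interval of $2r+2$ sites on which $w=u$. Lemma~\ref{l:Trans} and the Schwarz inequality give
\begin{equation*}
\|\jj(ww^*)\|^2\ge c\sum_{x\in B}|u_x|^4\ge\frac{c}{16L}.
\end{equation*}
By \eqref{e:one} it follows that
\begin{equation}\label{e:lower}
L\langle w,|H|w\rangle\ge c.
\end{equation}

To bound the same quantity from above, divide $3B\cap\Lambda$ into cells $Q$ with $\ell\le|Q|\le2\ell$. Since $u_0=0$, we have $W_x(u,u)=0$ for all $x$, and so $\langle u^Q,A_Qu^Q\rangle_Q=0$. Put $\eta=\sqrt{m(\ell)}\le4$. For each cell one of the numbers $v_\pm(Q)$ is at most $\eta$, so one of the operators $\eta\mp A_Q$ lies between $0$ and $8$. For this operator $\|(\eta\mp A_Q)u^Q\|_Q^2\le8\eta\|u^Q\|_Q^2$, and therefore
\begin{equation*}
\|A_Qu^Q\|_Q\le C\sqrt{\eta}\,\|u^Q\|_Q\le C\sqrt{\eta}\,(1+C_\ell L^{-2})\|u\|_Q.
\end{equation*}
We use Lemma~\ref{l:Packet} with $v=0$ and $\psi=(1-2P)w$, for which $\|\psi\|+L\|H\psi\|\le C$. This gives
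\begin{equation*}
L\langle w,|H|w\rangle=\langle\psi,LHw\rangle\le C\,m(\ell)^{1/4}+C_\ell L^{-1}.
\end{equation*}
By Theorem~\ref{t:Vel} we can choose $\ell$, and then $L$, so that this contradicts \eqref{e:lower}. Thus \eqref{e:three} is proved.

Divide $\mathbb{Z}$ into consecutive blocks $B_n$ of $L$ sites, and put $b_n=\sum_{x\in B_n\cap\Lambda}\tr\Pi_{xx}\le2L$. Summing \eqref{e:three} over an orthonormal basis of eigenvectors in the range of $\Pi$, we find
\begin{equation*}
b_n\le\tfrac13(b_{n-1}+b_{n+1})\le\tfrac23\max(b_{n-1},b_{n+1})\qquad\text{if }3B_n\cap\Lambda\subset I.
\end{equation*}
Starting from the block of $x$, this can be iterated at least $\mathrm{dist}(x,\Lambda\setminus I)/L-2$ times, which proves \eqref{e:Main}. If $I=\Lambda$, it can be iterated indefinitely, and $\Pi=0$.

Finally, let $S^\infty$ be as in the theorem, and let $L$ correspond to $\varepsilon/2$. Every finite interval is eventually admissible, with $\varepsilon/2$, for the approximating ground states. Let $0\le f\le1$ be continuous and supported in $[-L^{-2},L^{-2}]$, with $f(0)=1$. Approximation of $f$ by polynomials shows that $f(H)_{xx}\to f(H(S^\infty))_{xx}$, and by \eqref{e:Main} the limit is zero for every $x$. Hence $f(H(S^\infty))=0$, and $0$ is not in the spectrum.
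\fin

\textit{Proof of Theorem~\ref{t:Weak}.}
From now on the constants depend only on $k$. Multiplication by $(-1)^x$ transforms $H(S)$ with chemical potential $\mu$ into $-H(-S)$ with chemical potential $-\mu$. Also $E=\frac12\tr H-\frac12\tr|H|$, where $\tr H$ does not depend on $S$. So we may assume that $k<\pi/2$. Put
\begin{equation*}
D_\omega(S)=\log|\det(H(S)-i\omega)|.
\end{equation*}
Since $\int_0^\infty\log\frac{\lambda^2+\omega^2}{\lambda'^2+\omega^2}\,d\omega=\pi(|\lambda|-|\lambda'|)$, a ground state $S$ satisfies
\begin{equation}\label{e:min}
\int_0^\infty\left(D_\omega(S')-D_\omega(S)\right)d\omega\le0
\end{equation}
for every $S'$. We take for $S'$ the configuration equal to the helix \eqref{d:helix} on an interval $B\subset\Lambda$ and to $S$ elsewhere. For $q\in[-\pi,\pi]$ put
\begin{equation*}
\widehat S_B(q)=\sum_{x\in B}S_xe^{-iqx},\qquad s(q)=2\cos k-2\cos(q/2).
\end{equation*}
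The function $s$ vanishes only at $q=\pm2k$.

\begin{lemma}\label{l:RKKY}
There is $R_0\ge1$ such that for $J\le1/R_0$, $N\ge1/J$, $\omega\ge R_0J$ and any $S$ and $B$
\begin{equation}\label{e:RKKY}
D_\omega(S')-D_\omega(S)=J^2\int_{-\pi}^{\pi}\left(\chi_\omega(2k)-\chi_\omega(q)\right)|\widehat S_B(q)|^2\,\frac{dq}{2\pi}+O\left(\frac{J^2(1+J|B|)}{\omega^2}\right).
\end{equation}
Here $\chi_\omega$ is an even continuous function which does not depend on $J$, and for all $\omega>0$
\begin{equation}\label{e:chi}
\chi_\omega(q)=\frac{\omega\,\mathbf{1}(\omega\le1)}{2v_F\left(s(q)^2+\omega^2\right)}+O\left((1+\omega)^{-2}\right).
\end{equation}
If $|B|=\lceil1/J\rceil$, then in addition
\begin{equation}\label{e:low}
\left|\int_0^{R_0J}\left(D_\omega(S')-D_\omega(S)\right)d\omega\right|\le CJ.
\end{equation}
\end{lemma}

For $0<\Omega\le1$ integration of \eqref{e:chi} gives
\begin{equation}\label{e:Xi}
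\Xi_\Omega(q):=\int_\Omega^\infty\left(\chi_\omega(2k)-\chi_\omega(q)\right)d\omega\ge\frac{1}{4v_F}\log\frac{1+s(q)^2/\Omega^2}{1+s(q)^2}-\kappa(q).
\end{equation}
Here $\kappa$ is bounded, does not depend on $\Omega$, and tends to zero as $q\to\pm2k$ by dominated convergence.

Take $|B|=\lceil1/J\rceil$ and $\Omega=R_0J$. Since $|s|\le2$, concavity of the logarithm gives $\Xi_\Omega\ge c\,s^2\log(1/J)-C$ for small $J$. Now \eqref{e:min}, \eqref{e:RKKY}, \eqref{e:low} and the identity $\int|\widehat S_B|^2dq=2\pi|B|$ imply
\begin{equation*}
J^2\log(1/J)\int_{-\pi}^{\pi}s(q)^2|\widehat S_B(q)|^2\,dq\le CJ.
\end{equation*}
As $|\cos q-\cos2k|\le2|s(q)|$, assertion (i) follows from the Parseval identity.

If the summand in \eqref{e:LocHelix} is $o(1)$ at a site $x$, then the conditions $|S_{x\pm1}|=1$ and $\cos2k\ne0$ force
\begin{equation}\label{e:angles}
S_x\cdot S_{x\pm1}=\cos2k+o(1),\qquad S_{x-1}\cdot S_{x+1}=\cos4k+o(1).
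\end{equation}
By (i), as $J\to0$ this happens at two neighboring sites of every $B$. By C3, neither $\cos2k$ nor $\cos4k$ equals $\pm1$. So Remark~\ref{r:four} shows that for small $J$ the whole chain is admissible, with $r=\lceil1/J\rceil$ and some $\varepsilon=\varepsilon(k)$. Assertion (ii) now follows from Theorem~\ref{t:Main}.

For (iii) we need the leading term of $D_\omega$ at $\omega$ of order $J$. Put $\Phi(\nu)=(\nu+\sqrt{\nu^2+1})/v_F$.

\begin{lemma}\label{l:Lyap}
Fix $R>0$, and let $o(1)$ refer to $J\to0$. If $N\ge1/J$ and $S$ satisfies \eqref{e:LocHelix} for all $B$, then, uniformly in $N$, $S$ and $\nu\in(0,R]$,
\begin{equation}\label{e:up}
D_{J\nu}(S)\le NJ\left(\Phi(\nu)+o(1)\right)+C.
\end{equation}
If $S'$ is the helix \eqref{d:helix} on the whole chain, then
\begin{equation}\label{e:hel}
\lim_{N\to\infty}\frac{1}{NJ}\int_0^RD_{J\nu}(S')\,d\nu=\int_0^R\Phi(\nu)\,d\nu+o(1).
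\end{equation}
\end{lemma}

Consider any sequence of ground states with $J\to0$ and with $N$ sufficiently large in terms of $J$. Put $d(\nu)=D_{J\nu}(S)/(NJ)$ and fix $R\ge R_0$. The logarithm in \eqref{e:Xi} is non-negative, and it tends to infinity away from $\pm2k$ as $\Omega\to0$. Hence $\inf_q\Xi_{RJ}(q)\ge-o(1)$. Using \eqref{e:min} and \eqref{e:RKKY} with $B=\Lambda$, and then \eqref{e:hel}, we obtain
\begin{equation*}
\int_0^R\left(\Phi(\nu)-d(\nu)\right)d\nu\le\frac{C}{R}+o(1).
\end{equation*}
By \eqref{e:up} the integrand is at least $-o(1)$. Since $R$ is arbitrary, $d\to\Phi$ in $L^1$ on bounded intervals. The function $d$ is concave in the variable $\nu^2$, so the derivatives converge too. This means that
\begin{equation*}
\int_{[0,\infty)}\frac{dn_S(t)}{t^2+\nu^2}\to\frac{1}{v_F}\left(\frac1\nu+\frac{1}{\sqrt{\nu^2+1}}\right),\qquad\nu>0.
\end{equation*}
The right side is the same transform of the continuous function $\frac{2}{\pi v_F}(t+\sqrt{(t^2-1)_+})$. The continuity theorem for Stieltjes transforms gives \eqref{e:DOS}.
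\fin

\section{Auxiliary results}\label{s:Aux}

\textit{Proof of Proposition~\ref{p:Stab}.}
Denote by $\mathcal{E}(S,\gamma)$ the right side of \eqref{d:E} before the minimization in $\gamma$. Take Hermitian $2\times2$ matrices $a_1,\dots,a_{N-1}$, and put $U_1=1$, $U_{x+1}=U_xe^{ia_x}$, $U=\bigoplus_xU_x$. Define $\gamma'=U\gamma U^*$ and unit vectors $S'_x$ by $S'_x\cdot\sigma=U_xV_xU_x^*$. The on-site terms of the energy do not change, so
\begin{equation}\label{e:gauge}
E(S)\le\mathcal{E}(S',\gamma')=E(S)+\tr H(\gamma-P)+\sum_x\left(f_x(a_x;\gamma)-f_x(0;\gamma)\right),
\end{equation}
where
\begin{equation*}
f_x(a;\gamma)=-2\operatorname{Re}\tr\left(e^{ia}\gamma_{x+1,x}\right)+\frac{J_1}{2}\tr\left(V_xe^{ia}V_{x+1}e^{-ia}\right).
\end{equation*}
The matrices $a_x$ are arbitrary. Taking $\gamma=P$, we see that the derivative of $f_x(\,\cdot\,;P)$ at $0$ vanishes. Therefore the derivative of $f_x(\,\cdot\,;\gamma)$ at $0$ in the direction $a$ equals $2\tr(a\,\jj_x(\gamma-P))$. Since $\|\gamma_{x+1,x}\|\le1$, the second derivative of $t\mapsto f_x(ta;\gamma)$ is at most $(2+4|J_1|)\|a\|_2^2$. Hence
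\begin{equation*}
f_x(a;\gamma)-f_x(0;\gamma)\le2\tr\left(a\,\jj_x(\gamma-P)\right)+(1+2|J_1|)\|a\|_2^2.
\end{equation*}
The choice $a_x=-\jj_x(\gamma-P)/(1+2|J_1|)$ in \eqref{e:gauge} gives \eqref{e:Stab}.
\fin

\textit{Proof of Lemma~\ref{l:Cons}.}
For $X=(1-P)XP$ consider the projections
\begin{equation*}
\gamma_t=e^{t(X-X^*)}Pe^{-t(X-X^*)}=P+t(X+X^*)+t^2(XX^*-X^*X)+O(t^3).
\end{equation*}
We have $\tr H(\gamma_t-P)=t^2\tr X^*[H,X]+O(t^3)$. Letting $t\to0$ in \eqref{e:Stab}, we get $\|\jj(X+X^*)\|^2\le C\tr X^*[H,X]$. The same bound for $iX$ controls $\jj(X-X^*)$, and \eqref{e:ph} follows.

Write $\psi=\psi_++\psi_-$ with $\psi_-=P\psi$. If $\psi_\pm\ne0$, then \eqref{e:Stab} with $\gamma=P\pm\psi_\pm\psi_\pm^*/\|\psi_\pm\|^2$ bounds $\|\jj(\psi_\pm\psi_\pm^*)\|^2$ by the right side of \eqref{e:one}. Inequality \eqref{e:ph} with $X=\psi_+\psi_-^*$ gives the same bound for the two cross terms, since $\jj_x(X^*)=\jj_x(X)^*$. This proves \eqref{e:one}. It implies $\sqrt{L}\|\jj(\psi\psi^*)\|\le C\|\psi\|_*^2$, and \eqref{e:bil} follows by polarization.
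\fin

\textit{Proof of Lemma~\ref{l:Trans}.}
Conditions C1 and C2 define a compact set of configurations on $F$. If the lemma is false, a passage to the limit gives an admissible configuration and two nonzero solutions of $Hu=0$ on $F$ such that
\begin{equation}\label{e:dep}
u_{x+1}w_x^*=u_xw_{x+1}^*
\end{equation}
on all bonds of $F$. A nonzero solution cannot vanish at two neighboring sites. Applying both sides of \eqref{e:dep} to a vector which is not orthogonal to both $w_x$ and $w_{x+1}$, we see that $u_x$ and $u_{x+1}$ are linearly dependent. If $u_x=0$, the equation gives $u_{x+1}=-u_{x-1}$. Hence on $F$ we have $u_x=y_x\zeta$, with numbers $y_x$ and one unit vector $\zeta\in\mathbb{C}^2$.

Let $x$ be one of the $2r$ interior sites of $F$. If $y_x\ne0$, the equation at $x$ shows that $\zeta$ is an eigenvector of $V_x$, because $J\neq0$. Then $S_x=\pm e$, where $e=\zeta^*\sigma\zeta$. So $y$ vanishes at every interior site with $S_x\times e\ne0$. Under the second alternative of C2 it vanishes at two neighboring sites, which is impossible. In any case, by C1 it has at least two interior zeros. Between two successive ones, $y$ is an eigenvector with the eigenvalue $\mu$ of a Jacobi matrix with off-diagonal entries $-1$ and diagonal entries $\pm J$. Thus $\mu\in\Sigma_J$, and the first alternative of C2 fails as well.
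\fin

\textit{Proof of Lemma~\ref{l:Packet}.}
Extend $\psi$ by zero outside $\Lambda$. Summation by parts, with the assumption on the ends of $I$, gives
\begin{equation*}
\langle\psi,(H-\lambda)(\theta u)\rangle=-i\sum_{x\in I}\left(\theta\left(\frac{x+1}{L}\right)-\theta\left(\frac{x}{L}\right)\right)W_x(\psi,u).
\end{equation*}
Solving the difference equation from the first two sites of a cell $Q$, we find that on $Q$ and its two neighbors
\begin{equation*}
|\psi_x-\psi_x^Q|\le C_\ell\|H\psi\|_Q,\qquad|u_x-u_x^Q|\le C_\ell|\lambda|\,\|u\|_Q.
\end{equation*}
Let $\theta'_Q$ be the value of $\theta'(x/L)$ at the first site of $Q$. On the left side of \eqref{e:Packet} we replace, in each cell, $\psi$ and $u$ by $\psi^Q$ and $u^Q$. We also replace $\theta'(x/L)$ and the difference quotient of $\theta$ by $\theta'_Q$. By the Schwarz inequality the total error is at most $C_\theta C_\ell(L^{-1}\|\psi\|+\|H\psi\|)\|u\|_I$. By \eqref{d:A}, what remains is
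\begin{equation*}
-i\sum_Q\theta'_Q\left\langle\psi^Q,(A_Q-v)u^Q\right\rangle_Q.
\end{equation*}
Its modulus is at most $C_\theta(\|\psi\|+C_\ell\|H\psi\|)\delta$. Since $\delta\le C_\ell\|u\|_I$, we obtain \eqref{e:Packet}.
\fin

\textit{Proof of Lemma~\ref{l:RKKY}.}
Put $a=2\cos k-i\omega=z+z^{-1}$ with $|z|<1$, and $\omega_1=\min(\omega,1)$. The free Green function on $\mathbb{Z}$ is
\begin{equation*}
G_0(x)=\frac{z^{|x|}}{z^{-1}-z},\qquad|G_0(x)|\le\frac{C}{1+\omega}\,e^{-c\omega_1|x|}.
\end{equation*}
With $y=2\cos(q/2)\ge0$, summation of a geometric series gives
\begin{equation*}
\chi_\omega(q):=-\sum_{x\in\mathbb{Z}}\operatorname{Re}\left(G_0(x)^2\right)e^{iqx}=-\operatorname{Re}\frac{1}{2(z^{-1}-z)}\left(\frac{1}{a-y}+\frac{1}{a+y}\right).
\end{equation*}
Here $a-y=s(q)-i\omega$ and $|a+y|\ge\max(2\cos k,\omega)$. For $\omega\le1$ we have $(z^{-1}-z)^{-1}=i/v_F+O(\omega)$. This proves \eqref{e:chi}.

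Let $G$ be the free Green function on $\Lambda$. By the method of images,
\begin{equation*}
G(x,x')=\sum_{n\in\mathbb{Z}}\Big(G_0(x-x'+2n(N+1))-G_0(x+x'+2n(N+1))\Big).
\end{equation*}
Since $\omega_1N\ge1$, the kernel $G(x,x')$ obeys the same bound as $G_0(x-x')$. Their difference obeys it with an extra factor $e^{-c\omega_1\min(x,N+1-x)}$, after decreasing $c$. Consequently,
\begin{equation}\label{e:bdry}
\sum_{x,x'\in\Lambda}\left|G(x,x')^2-G_0(x-x')^2\right|+\sum_{x\in B,\ x'\in\mathbb{Z}\setminus B}|G_0(x-x')|^2\le\frac{C}{\omega^2}.
\end{equation}
For $\omega>J$, up to a term which does not depend on $S$,
\begin{equation*}
D_\omega(S)=\operatorname{Re}\sum_{n\ge1}\frac{(-1)^{n+1}}{n}J^n\tr(GV)^n.
\end{equation*}
The term $n=1$ vanishes. The term $n=2$ equals $-J^2\sum_{x,x'}\operatorname{Re}(G(x,x')^2)\,S_x\cdot S_{x'}$. By \eqref{e:bdry} and the Parseval identity, its values at $S'$ and at $S$ differ by the main term of \eqref{e:RKKY}, up to $O(J^2\omega^{-2})$. For $n\ge3$ write the trace as a sum over $n$ sites. The summands with no site in $B$ are the same for $S$ and $S'$. Since $|G|\le C$ and $\sum_{x'}|G(x,x')|\le C/\omega$, the others contribute at most $C|B|J^n(C/\omega)^{n-1}$. For large $R_0$ the sum over $n\ge3$ is $O(|B|J^3\omega^{-2})$, and \eqref{e:RKKY} follows.

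Now let $|B|=\lceil1/J\rceil$ and $\Omega=R_0J$. We have
\begin{equation*}
\int_0^\Omega D_\omega(S)\,d\omega=\Omega D_\Omega(S)-\tr f(H(S)),\qquad f(\lambda)=\frac12\int_0^\Omega\log\frac{\lambda^2+\Omega^2}{\lambda^2+\omega^2}\,d\omega.
\end{equation*}
By \eqref{e:RKKY} and \eqref{e:chi}, $|D_\Omega(S')-D_\Omega(S)|\le C$. The function $f$ is even and decreasing in $|\lambda|$, with $f(0)=\Omega$ and $0\le f(\lambda)\le C\Omega^3/(\lambda^2+\Omega^2)$. Cutting the bonds which join $B$ to the rest of $\Lambda$ is a perturbation of rank at most $8$. It changes $\tr f(H)$ by at most $8$ times the total variation of $f$, that is, by at most $16\Omega$. After the cut, the parts of $H(S)$ and $H(S')$ outside $B$ coincide. The eigenvalues of either part inside $B$ are within $J$ of the numbers $\xi(\pi n/(|B|+1))$, $1\le n\le|B|$, each taken twice. So at most $C(1+t/J)$ of them lie in $[-t,t]$, and the sum of $f$ over them is at most $CJ$. This proves \eqref{e:low}.
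\fin

\textit{Proof of Lemma~\ref{l:Lyap}.}
Let $\omega=J\nu$. The determinant of $H-i\omega$ equals $\det\Psi_{N+1}$, where $\Psi$ is the $2\times2$ matrix solution of $H\Psi=i\omega\Psi$ with $\Psi_0=0$, $\Psi_1=1$ (see, e.g., [\onlinecite{Mol}]). So it is a $2\times2$ minor of the transfer matrix. Introduce amplitudes $\alpha_x,\beta_x\in\mathbb{C}^2$ by
\begin{equation*}
\psi_x=\alpha_xe^{ikx}+\beta_xe^{-ikx},\qquad\psi_{x-1}=\alpha_xe^{ik(x-1)}+\beta_xe^{-ik(x-1)}.
\end{equation*}
This change of variables and its inverse are bounded uniformly in $x$. In the new variables the one-step transfer matrix is
\begin{equation*}
T_x=1+\frac{J}{v_F}Y_x,\qquad Y_x=-\begin{pmatrix}1&e^{-2ikx}\\-e^{2ikx}&-1\end{pmatrix}\otimes(\nu+iV_x).
\end{equation*}
Hence $D_\omega\le\log\|\wedge^2(T_N\cdots T_1)\|+C$.

Fix $\ell\ge3$ and split the product into blocks $Q$ of $\ell$ sites. The norm is submultiplicative, and an incomplete last block contributes $O(1)$. For small $Z$, the quantity $\log\|\wedge^2(1+Z)\|$ equals the sum of the two largest eigenvalues of the Hermitian part of $Z$, up to $O(\|Z\|^2)$. The Hermitian part of $\ell^{-1}\sum_{x\in Q}Y_x$ is
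\begin{equation*}
\begin{pmatrix}-\nu&-iK_Q\\ iK_Q^*&\nu\end{pmatrix},\qquad K_Q=\frac1\ell\sum_{x\in Q}e^{-2ikx}V_x.
\end{equation*}
If $\tau_1,\tau_2\le1$ are the singular values of $K_Q$, the block therefore contributes
\begin{equation*}
\frac{J\ell}{v_F}\left(\sqrt{\nu^2+\tau_1^2}+\sqrt{\nu^2+\tau_2^2}\right)+O_{R,\ell}(J^2).
\end{equation*}
By \eqref{e:angles}, unit vectors which satisfy $S_{x+1}+S_{x-1}=2\cos(2k)S_x$ exactly form a rotation of the helix \eqref{d:helix}. So \eqref{e:LocHelix} and compactness show that, as $J\to0$, all blocks but a fraction $o(1)$ are within $o(1)$ of such a helix. For \eqref{d:helix} we have $K_Q=(\sigma_1-i\sigma_2)/2+O(1/\ell)$, so that $(\tau_1,\tau_2)=(1,0)+O(1/\ell)$. Rotations do not change the singular values. Letting $J\to0$ and then $\ell\to\infty$, we obtain \eqref{e:up}.

For the helix, $H$ is unitarily equivalent to a perturbation of rank at most $4$ of the block circulant matrix with the symbol \eqref{d:symbol}. The integral in \eqref{e:hel} is the trace of a continuous function of $H$. So the limit in \eqref{e:hel} equals $J^{-1}\int_0^R\Gamma(J\nu)\,d\nu$, where
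\begin{equation*}
\Gamma(\omega)=\int_{-\pi}^{\pi}\log\left|(\xi(t-k)-i\omega)(\xi(t+k)-i\omega)-J^2\right|\frac{dt}{2\pi}.
\end{equation*}
The expression under the modulus, multiplied by $e^{2it}$, is a monic polynomial of degree four in $e^{it}$. For $J=\omega=0$ it has a double zero at $t=0$ and simple zeros at $t=\pm2k$. Expanding near these points, we find that for $\omega=J\nu$, $\nu\le R$, its zeros are
\begin{equation*}
t=\pm\frac{iJ}{v_F}\sqrt{\nu^2+1}+o(J),\qquad t=\pm\left(2k+\frac{iJ\nu}{v_F}\right)+o(J).
\end{equation*}
Jensen's formula gives $\Gamma(J\nu)=J(\Phi(\nu)+o(1))$ uniformly in $\nu\le R$, and \eqref{e:hel} follows.
\fin

\end{document}
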